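\documentclass[11pt]{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Algebraicity of manifold submetries]{A short proof that manifold submetries from compact normal homogeneous spaces are algebraic}
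\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin, Mendes and Radeschi proved that manifold submetries from a compact normal homogeneous space are algebraic, have basic mean curvature, and are in bijection with the Laplace-invariant algebras of finite sums of eigenfunctions. We give a simpler proof of these statements. Liouville's theorem takes the place of submanifold geometry in Hilbert space, and two Lipschitz estimates take the place of stratifications and of the regularity theory of submetries.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{submetry} $\sigma\colon M\to X$ from a closed connected Riemannian manifold onto a metric space sends each closed ball onto the closed ball of the same radius about the image of its center. Giving one amounts to partitioning $M$ into closed, pairwise equidistant sets. It is a \emph{manifold submetry} if every fiber is a smooth embedded submanifold whose components have a common dimension. Quotients by compact groups of isometries and singular Riemannian foliations with closed leaves are the standard examples. A function is \emph{basic} if it is constant on each fiber.

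On a round sphere, the fibers are cut out by polynomials, and the algebras of polynomials that occur can be characterized \cite{LR18,MR20,MR23}. Lin, Mendes and Radeschi \cite{LMR25} extended this to \emph{compact normal homogeneous spaces}, that is, to connected quotients of a compact Lie group by a closed subgroup, with the metric induced by a bi-invariant one. The role of polynomials is played by the algebra $\RR[M]$ of finite sums of eigenfunctions of $\Delta=-\dv\nabla$. A \emph{Laplacian algebra} is a sub-algebra $A\subset\RR[M]$, containing the constants, with $\Delta A\subset A$. We write $\B(\sigma)$ for the algebra of basic elements of $\RR[M]$.

The purpose of this article is to give a simpler proof of their two main results.

\begin{maintheorem}[\cite{LMR25}]\label{A}
Let $M$ be a compact normal homogeneous space.
\begin{enumerate}[(a)]
\item For each manifold submetry $\sigma\colon M\to X$ there are basic eigenfunctions $\rho_1,\dots,\rho_k$ such that the fibers of $\sigma$ are the level sets of $\rho=(\rho_1,\dots,\rho_k)$. The fibers are real algebraic sets, $\rho(M)\subset\RR^k$ is semi-algebraic, and $\rho$ induces a homeomorphism $X\to\rho(M)$.
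\item The assignment $\sigma\mapsto\B(\sigma)$ is a bijection from manifold submetries of $M$, identified when they have the same fibers, onto Laplacian algebras.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[\cite{LMR25}]\label{B}
A manifold submetry $\sigma$ from a compact normal homogeneous space has basic mean curvature: the mean curvature vectors of any one fiber all have the same image under $d\sigma$.
\end{maintheorem}

In \cite{LMR25}, Theorem~\ref{B} comes first. It is proved with Wilking's transverse Jacobi equation and the regularized traces of \cite{HLO06} on a Hilbert space. Part (a) then uses the stratification of $\sigma$ and an elliptic regularity argument across the singular strata. For (b), a Riemannian submersion is built over a semi-algebraic stratum and completed to a submetry. Its fibers are smooth by the work of Lytchak and Wilking \cite{LW24}, and its algebra is identified through fields of fractions.

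None of these steps is needed here, and Theorem~\ref{B} becomes a consequence of Theorem~\ref{A}. Besides the lifting of shortest paths, we quote one result about submetries, Proposition~\ref{geodesics}, on the continuation of normal geodesics. It holds on every complete Riemannian manifold, and the proof in \cite{LMR25} relies on it as well. The versions of the theorems given in \cite{LMR25} for non-normal homogeneous spaces are recovered in Remark~\ref{general}. Their series for the mean curvature in terms of focal distances is neither used nor reproved.

We also note that a theorem of Hashimoto \cite{Has05} settles \cite[Question 2]{LMR25}. This plays no part in the other proofs.

\begin{maincorollary}\label{C}
On a compact homogeneous space, every Laplacian algebra is finitely generated.
\end{maincorollary}

\subsection*{Overview of the proofs}\

{\bf Theorem~\ref{A}(a):} We lift to the group. There the Jacobian of the normal exponential map of a submanifold is, along each geodesic, an entire function, and Liouville's theorem shows that its real zeros determine it. For a generic fiber $L$ these zeros do not depend on the starting point in $L$, so neither does the Jacobian. It follows that averaging over fibers does not increase Lipschitz constants. One integration by parts then shows that averaging preserves eigenspaces.

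{\bf Theorem~\ref{A}(b):} The orthogonal projection $P$ onto a Laplacian algebra does not increase Lipschitz constants either. This forces $P$ to fix the distance function $d_L$ to each level set $L$, so the level sets are equidistant. The identity $P(\chi d_L^2)=d_L^2\,P\chi$, for a bump function $\chi$, then spreads smoothness from one point of $L$ to all of $L$.

{\bf Theorem~\ref{B}:} The mean curvature of $L$ is the first-order term of $\Delta d_L^2$, which is basic.

Several ideas are borrowed. The use of averaging follows \cite{LR18}, and its Lipschitz property is close to the metric measure foliations of \cite{GKMS18}. Recovering mean curvature from focal data is the strategy of \cite{AR15,LMR25}, and \cite[Question 4]{LMR25} suggests a link with complex analysis. Matrices of Jacobi fields with definite imaginary part appear in \cite{LS91}. The projection $P$ is the Reynolds operator of \cite{MR20,LMR25}. The use of the Stone--Weierstrass and Hilbert basis theorems is as in \cite{LMR25}, where the latter argument is credited to Derksen and Kemper. That smoothness of $d_L^2$ implies smoothness of $L$ goes back to \cite{PR84}.

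\section{Preliminaries}

Throughout, $(M,g)$ is closed and connected, and $E_\lambda$ is the $\lambda$-eigenspace of $\Delta$, so that $\RR[M]=\bigoplus_\lambda E_\lambda$.

\subsection{Algebraic functions}\label{S:alg}
Suppose $M$ is homogeneous, that is, a compact Lie group $G$ acts on it transitively by isometries. Embed $M$ as an orbit in an orthogonal representation $\RR^N$ of $G$ \cite[Chapter III]{BtD}. Invariant polynomials separate orbits, so $M$ is a real algebraic set.

The space $\RR[M]$ consists exactly of the restrictions of polynomials to $M$. Indeed, each of the two spaces is dense in $L^2(M)$ and is a sum of finite-dimensional $G$-invariant subspaces. The isotypic components of $L^2(M)$ are finite-dimensional and mutually orthogonal, so their algebraic direct sum is the only such space. In particular, $\RR[M]$ is a finitely generated algebra, and it is uniformly dense in $C^0(M)$.

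\subsection{Submanifolds}
Let $L\subset M$ be a compact submanifold with mean curvature vector $H$ (the trace of the second fundamental form). For a normal vector $v$, let $D_v(t)$ be the Jacobian determinant of the normal exponential map $\nu L\to M$ at $tv$, signed so that it is smooth in $t$ and $D_v(0)=1$.

The function $u_L=\frac12 d_L^2$ is smooth near $L$. Along $\gamma(t)=\exp(tv)$, for small $t$, its gradient is $t\gamma'(t)$. Taking the divergence gives
\begin{equation}\label{E:lap}
-\Delta u_L(\gamma(t))=\codim L+t\,\frac{D_v'(t)}{D_v(t)}=\codim L-t\langle H,v\rangle+O(t^2).
\end{equation}

\subsection{Manifold submetries}
Let $\sigma\colon M\to X$ be a manifold submetry. For each fiber $L$ the function $u_L$ is basic. Composing it with a cut-off gives a smooth basic function that equals $u_L$ near $L$ and is positive off $L$. Thus smooth basic functions separate fibers.

Call two normal vectors $v,w$ of $L$ \emph{related} if $\sigma(\exp tv)=\sigma(\exp tw)$ for all small $t\geq0$. Related vectors have the same length and the same image under $d\sigma$. Each normal vector $v$ is related to some vector at any prescribed point $q\in L$. Indeed, $\sigma(\exp tv)$ is initially a shortest path in $X$. It has a lift of the same length starting at $q$ \cite[Section 2]{KL22}, and this lift minimizes the distance from $L$, so it is a normal geodesic.

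\begin{proposition}[{\cite[Theorem 1.9, Proposition 12.7]{KL22}, \cite[Proposition 14]{MR20}}]\label{geodesics}
A geodesic that is normal to one fiber is normal to every fiber it meets. If $v$ and $w$ are related, then $\sigma(\exp tv)=\sigma(\exp tw)$ for all $t\in\RR$.
\end{proposition}

\begin{lemma}\label{related}
Let $\xi$ be a normal field along a fiber, with $\langle\xi,v\rangle=\langle\xi,w\rangle$ whenever $v,w$ are related. Then any two values $\xi_p,\xi_q$ are related.
\end{lemma}
\begin{proof}
Choose $w$ at $q$ related to $\xi_p$. Then $|\xi_p|^2=\langle\xi_q,w\rangle\leq|\xi_q||\xi_p|$. By symmetry $|\xi_p|=|\xi_q|$, so equality holds and $w=\xi_q$.
\end{proof}

The lemma applies to the gradient of a smooth basic function. Hence
\[V_L=\{\nabla f|_L : f\text{ smooth and basic}\}\]
is a space of normal fields of constant length. It is therefore a Euclidean space, and each evaluation map $V_L\to\nu_qL$ is an isometric embedding. We call $L$ \emph{principal} if $\dim V_L=\codim L$. In that case we write $V=V_L$, identify $\nu L$ with $L\times V$, and put
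\[\Phi\colon L\times V\to M,\qquad \Phi(q,v)=\exp(v_q),\qquad D(q,v)=D_{v_q}(1).\]
Thus $\Phi$ pulls the volume of $M$ back to $|D|\,dq\,dv$, and $D(q,tv)=D_{v_q}(t)$.

\begin{lemma}\label{principal}
Principal fibers exist, and each principal fiber $L$ has the following properties.
\begin{enumerate}[(a)]
\item $\Phi$ maps each $L\times\{v\}$ onto a fiber $L_v$, and $\dim L_v\leq\dim L$.
\item For some open star-shaped $\Omega\subset V$, the map $\Phi$ is a diffeomorphism from $L\times\Omega$ onto an open set $U_L$ of full measure. For $v\in\Omega$, the fiber $L_v$ is principal and $d(L,L_v)=|v|$.
\item There are quadratic forms $Q_v$ on $V$, depending only on $v\in V$, such that the projection $(L\times V,\Phi^*g)\to(V,Q)$ is a Riemannian submersion near every point where $D\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $L$ with $r=\dim V_L$ maximal, a point $p\in L$, and smooth basic functions $f_1,\dots,f_r$ with independent gradients at $p$. Near $p$, their common level set through $p$ is a connected submanifold $\Sigma$ of codimension $r$. By maximality, every smooth basic function has gradient normal to $\Sigma$, and so is constant on $\Sigma$. Hence $\Sigma\subset L$ and $\codim L\leq r$, so $L$ is principal.

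(a) By Proposition~\ref{geodesics}, $\Phi(L\times\{v\})$ lies in a single fiber $L_v$. Let $y\in L_v$ and $\gamma(t)=\Phi(p,tv)$, and follow the geodesic from $y$ whose initial vector is related to $-\gamma'(1)$. By the same proposition, $y=\exp w$ for some $w\in\nu_qL$ related to $v_p$, and hence to $v_q$. Then $w$ and $v_q$ have the same inner product with each element of $V$, so $w=v_q$. Thus $L\to L_v$ is onto, and Sard's theorem bounds the dimension.

(b) The normal exponential map is a diffeomorphism from the open set of $w\in\nu L$ with $d_L(\exp tw)=t|w|$ for some $t>1$ onto the complement of the cut locus of $L$, which is open and has full measure. As $d_L$ is basic, this set has the form $L\times\Omega$. By (a), smooth functions of $v$ with compact support in $\Omega$ define smooth basic functions on $M$. Their gradients span the normal spaces of the $L_v$.

(c) Let $Q_v(w)$ be the squared length of the component of $d\Phi_{(q,v)}(0,w)$ normal to $L_v$. It equals $\lim_{s\to0}d(L_v,L_{v+sw})^2/s^2$, so it does not depend on $q$. Where $D\neq0$, the dimension bound in (a) shows that $d\Phi$ maps $T_qL$ onto the tangent space of $L_v$. There $Q_v$ is the quotient metric of $\Phi^*g$.
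\end{proof}

\section{Laplacian algebras}

Let $M$ be homogeneous and let $A$ be a Laplacian algebra. Its \emph{level sets} are the classes of points that $A$ does not separate. Let $C_A$ be the algebra of continuous functions constant on each level set, and let $P$ be the orthogonal projection of $L^2(M)$ onto the closure $\bar A$ of $A$.

\begin{lemma}\label{P}
\begin{enumerate}[(a)]
\item $P(\RR[M])=A$. Moreover, $P$ preserves $C^\infty(M)$ and commutes with $\Delta$ on it.
\item $P$ projects $C^0(M)$ onto $C_A$, preserves non-negativity, and satisfies $P(af)=aPf$ for $a\in C_A$.
\item $\Lip(Pf)\leq\Lip(f)$ for every Lipschitz function $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $A=\bigoplus_\lambda(A\cap E_\lambda)$, the operator $P$ projects each $E_\lambda$ orthogonally onto $A\cap E_\lambda$. It remains to recall that $f=\sum f_\lambda$ is smooth exactly when $\sum\lambda^j\|f_\lambda\|^2<\infty$ for all $j$.

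(b) By the Stone--Weierstrass theorem, $C_A$ is the uniform closure of $A$. So $\bar A$ is the $L^2$-closure of $C_A$. Multiplication by $a\in C_A$ is self-adjoint and preserves $\bar A$, hence commutes with $P$. If $f\geq0$, then $\max(Pf,0)\in\bar A$ is at least as close to $f$ as $Pf$ is, so $Pf\geq0$. Since $P1=1$, it follows that $\|Pf\|_\infty\leq\|f\|_\infty$. Uniform density of $\RR[M]$ now gives $P(C^0(M))=C_A$.

(c) First let $f$ be smooth and put $a=Pf$. Both $a$ and $\Delta a=P\Delta f$ lie in $C_A$. Applying $P$ to $2\langle\nabla f,\nabla a\rangle=a\Delta f+f\Delta a-\Delta(af)$ gives
\[2P\langle\nabla f,\nabla a\rangle=2a\Delta a-\Delta(a^2)=2|\nabla a|^2.\]
Taking suprema, $\Lip(a)^2\leq\Lip(f)\Lip(a)$. In general, convolution over $G$ approximates $f$ uniformly by smooth functions with Lipschitz constant at most $\Lip(f)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
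By (a) and (b), $A$ is a direct summand of $\RR[M]$ as an $A$-module, and hence a pure sub-algebra. A pure sub-algebra of a finitely generated commutative algebra over a Noetherian ring is finitely generated \cite{Has05}.
\end{proof}

\section{Basic algebraic functions}

\begin{definition}
A manifold submetry has \emph{basic Jacobian} if, for each principal fiber $L$, the function $D(q,v)$ on $L\times\Omega$ does not depend on $q$.
\end{definition}

\begin{theorem}\label{algebraic}
Let $M$ be homogeneous and let $\sigma$ be a manifold submetry with basic Jacobian. Then $\B(\sigma)$ is a Laplacian algebra, and finitely many basic eigenfunctions separate the fibers of $\sigma$.
\end{theorem}
\begin{proof}
The union $M_0$ of the principal fibers is open and has full measure, by Lemma~\ref{principal}(b). For $x\in M_0$, let $\Av f(x)$ be the mean value of $f$ on the fiber through $x$.

Let $L$ be principal and $v\in\Omega$. By Lemma~\ref{principal}(c), the diffeomorphism $\Phi(\cdot,v)\colon L\to L_v$ has Jacobian $D/\sqrt{\det Q_v}$, which is constant. Hence
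\begin{equation}\label{E:av}
\Av f|_{L_v}=\frac1{\vol L}\int_Lf(\Phi(q,v))\,dq .
\end{equation}
Integrating against $D\,dq\,dv$ shows that $\int_M(\Av f)h=\int_Mf\Av h$ for bounded continuous functions $f,h$ on $M_0$. In particular, $\int_M\Av f=\int_M f$.

Now let $f,h\in C^\infty(M)$. By \eqref{E:av}, $\Av f$ is smooth on $M_0$, and
\[\big|\Av f(x)-\Av f|_L\big|\leq\Lip(f)\,d_L(x)\]
for $x\in U_L$, hence by continuity for all $x\in M_0$. This holds for every principal $L$, so $\Av f$ extends to a basic Lipschitz function on $M$.

Differentiating \eqref{E:av} for $h$ at the origin gives $\langle\nabla\Av h,v\rangle=\Av\langle\nabla h,v\rangle$ on $L$, for every $v\in V_L$. We may take $v=\nabla\Av f|_L$, since $\Av f$ is smooth and basic near $L$. Integrating over $M_0$, and then by parts, we find
\[\int_M\langle\nabla\Av h,\nabla\Av f\rangle=\int_M\langle\nabla h,\nabla\Av f\rangle=\int_M(\Delta h)\Av f .\]
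The left side is symmetric in $f$ and $h$. For $f\in E_\lambda$ and $h\in E_\mu$ this gives $(\lambda-\mu)\int_Mh\Av f=0$. Therefore $\Av(E_\lambda)\subset E_\lambda$.

If $f=\sum f_\lambda\in\B(\sigma)$, then $f=\Av f$, so each $f_\lambda=\Av f_\lambda$ is basic. Thus $\B(\sigma)$ is a Laplacian algebra. Given distinct fibers $N,N'$, choose $h\in\RR[M]$ with $|h-d_N|\leq\frac13d(N,N')$. Then $\Av h\in\B(\sigma)$ satisfies the same bound, so it separates $N$ from $N'$. Hence some basic eigenfunction does too.

Finally, extend each basic eigenfunction $f$ to a polynomial on $\RR^N$. By Hilbert's basis theorem, finitely many of the polynomials $f(x)-f(y)$ generate the same ideal as all of them. The corresponding eigenfunctions separate the fibers.
\end{proof}

\section{From Laplacian algebras to manifold submetries}

\begin{theorem}\label{converse}
Let $M$ be homogeneous and let $A$ be a Laplacian algebra. The level sets of $A$ are the fibers of a manifold submetry $\sigma$ with $\B(\sigma)=A$, and $\sigma$ has basic mean curvature.
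\end{theorem}
\begin{proof}
Fix a level set $L$. By Lemma~\ref{P}(b), the functional $f\mapsto Pf|_L$ is given by a probability measure $\mu$ on $M$. Its support $K$ lies in $L$, because $\int(a-a|_L)^2\,d\mu=0$ for each $a\in A$.

\emph{Equidistance.} The function $Pd_K$ vanishes on $L$, and it is $1$-Lipschitz by Lemma~\ref{P}(c). So
\[Pd_K\leq d_L\leq d_K .\]
The outer terms have the same integral over $M$, as $P$ is self-adjoint and $P1=1$. Hence all three functions agree, which means that $K=L$ and $d_L\in C_A$. The level sets are therefore equidistant, and they are the fibers of a submetry $\sigma$. If $f\in\B(\sigma)$, then $f\in C_A\cap\RR[M]$, so $f=Pf\in A$. Thus $\B(\sigma)=A$.

\emph{Smoothness.} Being a non-empty real algebraic set, $L$ is a smooth submanifold near at least one of its points $y$ \cite{Whi57}. Then $u_L=\frac12d_L^2$ is smooth near $y$. Choose a smooth $\chi\geq0$ with $\chi(y)>0$ and with support so small that $\chi u_L$ is smooth. By Lemma~\ref{P},
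\[u_L\cdot P\chi=P(\chi u_L),\]
and both $P\chi$ and $P(\chi u_L)$ are smooth. On $L$ we have $P\chi=\int\chi\,d\mu>0$, because $y\in K$. So $u_L$ is smooth on a neighborhood of all of $L$.

On this neighborhood, the smooth map $x\mapsto\exp_x(-\nabla u_L)$ sends each point to its nearest point in $L$. The image of a smooth retraction of a connected manifold is a smooth submanifold \cite[\S5]{BJ82}. Hence each component of $L$ is a smooth submanifold.

\emph{Dimension and mean curvature.} Near $L$, the function $u_L$ agrees with a smooth $f\in C_A$, and $\Delta f=P\Delta f\in C_A$. So $\Delta u_L$ is basic near $L$. The constant term in \eqref{E:lap} shows that all components of $L$ have the same dimension. The linear term shows that $\langle H,v\rangle=\langle H,w\rangle$ for related $v,w$. By Lemma~\ref{related}, any two values of $H$ are related, so they have the same image under $d\sigma$.
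\end{proof}

\section{Normal homogeneous spaces and the proofs of Theorems~\ref{A} and~\ref{B}}

Let $G$ be a compact connected Lie group with a bi-invariant metric.

\begin{lemma}\label{liouville}
For each normal vector $v$ of a submanifold $L\subset G$, the function $D_v$ is entire. If two such functions have the same real zeros, with the same orders, then they are equal.
\end{lemma}
\begin{proof}
The curvature of $G$ is parallel and non-negative. So in a parallel frame along $\exp(tv)$, the Jacobi equation is $J''+\Lambda^2J=0$ with $\Lambda$ constant, symmetric and positive semi-definite. Put
\[s(t)=\Lambda^{-1}\sin t\Lambda,\qquad c(t)=\Lambda\cot t\Lambda,\]
read as $t$ and $1/t$ on $\ker\Lambda$. Let $S$ be the shape operator of $v$. Split the tangent space of $\nu L$ at $tv$ using the normal connection. The differential of the normal exponential map sends a tangent vector $x$ of $L$ to $(\cos t\Lambda)x-s(t)Sx$, and a normal vector $w$ to $s(t)w/t$. These expressions are entire in $t$. Factoring out $s(t)$ leaves a block triangular matrix, so
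\begin{equation}\label{E:det}
D_v(t)=t^{-\codim L}\,\det s(t)\,\det\big(c_L(t)-S\big),
\end{equation}
where $c_L(t)$ is the compression of $c(t)$ to the tangent space of $L$.

Let $\Im t>0$. The matrix $c(t)$ is diagonal in a real orthonormal basis, and its diagonal entries have negative imaginary part. Since $S$ is real and symmetric, all eigenvalues of $c_L(t)-S$ lie in the open lower half-plane. So the last determinant in \eqref{E:det} is non-zero and has a bounded continuous argument. The same is true of any power of $t$. For $\omega>0$, the function $\sin\omega t=\frac i2e^{-i\omega t}(1-e^{2i\omega t})$ is non-zero, with argument $-\omega\Re t+O(1)$. Hence $D_v$ has no zeros in the upper half-plane, and there
\[\arg D_v(t)=-(\operatorname{tr}\Lambda)\Re t+O(1).\]
As $D_v$ is real on $\RR$, all its zeros are real.

If two such functions have the same real zeros and orders, their quotient is therefore $e^h$, with $h$ entire, real on $\RR$, and $h(0)=0$. On the closed upper half-plane, $\Im h(t)=b\Re t+O(1)$ for a constant $b$. Since $\Im h=0$ on $\RR$, we get $b=0$. By reflection, $\Im h$ is bounded on $\CC$, and Liouville's theorem gives $h=0$.
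\end{proof}

\begin{proposition}\label{jacobian}
Every manifold submetry from $G$ has basic Jacobian.
\end{proposition}
\begin{proof}
Fix a principal fiber $L$, a vector $v\in V$ and $t_0\in\RR$. By Lemma~\ref{liouville}, it suffices to show that the order of vanishing of $D(q,tv)$ at $t=t_0$ does not depend on $q$.

Let $N=L_{t_0v}$. Since $u_N$ is basic, $u_N\circ\Phi$ is a function $F$ on $V$, smooth near $t_0v$. Where $D\neq0$, Lemma~\ref{principal}(c) shows that the gradient of $u_N\circ\Phi$ for the metric $\Phi^*g$ is $Y+W$. Here $W$ is tangent to the factor $L$, and $Y$ is the $Q$-gradient of $F$, a vector field on an open subset of $V$ that does not depend on $q$. Computing the divergence for the volume $|D|\,dq\,dv$ gives
\[-(\Delta u_N)\circ\Phi=\dv_VY+\dv_LW+(Y+W)\log|D|.\]

Each geodesic $\gamma_q(t)=\Phi(q,tv)$ is normal to $N$ at time $t_0$, by Proposition~\ref{geodesics}. So $\nabla u_N(\gamma_q(t))=(t-t_0)\gamma_q'(t)$ for all $q$ and all $t$ near $t_0$. This says that $Y=(t-t_0)v$ and $W=0$ along $L\times\{tv\}$, and then also $\dv_LW=0$ there. Consequently, for $t\neq t_0$ near $t_0$,
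\[(t-t_0)\frac{d}{dt}\log|D(q,tv)|=-\Delta u_N(\gamma_q(t))-(\dv_VY)(tv).\]
As $t\to t_0$, the left side tends to the order of vanishing. The first term on the right tends to $\codim N$ by \eqref{E:lap}, and the second does not involve $q$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
Let $\pi\colon G\to M$ be the Riemannian submersion that defines the metric. We may take $G$ connected, as $M$ is. The fibers of $\pi$ are cosets, hence totally geodesic, so $\pi^*$ commutes with $\Delta$.

Given a manifold submetry $\sigma\colon M\to X$, the composition $\sigma\circ\pi$ is a manifold submetry, and its basic eigenfunctions are exactly the pull-backs of those of $\sigma$. Apply Proposition~\ref{jacobian} and Theorem~\ref{algebraic} to $\sigma\circ\pi$. We conclude that $\B(\sigma)$ is a Laplacian algebra, and that some basic eigenfunctions $\rho_1,\dots,\rho_k$ separate the fibers of $\sigma$.

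The map $X\to\rho(M)$ is a continuous bijection of compact metric spaces, hence a homeomorphism. By Section~\ref{S:alg}, $\rho$ is a polynomial map on a real algebraic set. So its level sets are algebraic, and its image is semi-algebraic by the Tarski--Seidenberg theorem. This proves Theorem~\ref{A}(a).

The fibers of $\sigma$ are the level sets of $\B(\sigma)$, so $\sigma\mapsto\B(\sigma)$ is injective. It is surjective by Theorem~\ref{converse}, which proves Theorem~\ref{A}(b). Theorem~\ref{converse} applied to $A=\B(\sigma)$ gives Theorem~\ref{B}.
\end{proof}

\begin{remark}\label{general}
Normality was used only to obtain a basic Jacobian. Suppose instead that $M$ is any compact homogeneous space, and that the fibers of maximal dimension of $\sigma$ have basic mean curvature. For $L$ principal and $v\in\Omega$, let $j(q,v)$ be the Jacobian of $\Phi(\cdot,v)\colon L\to L_v$. The first variation formula gives $\frac d{dt}\log j(q,tv)=-\langle H,\gamma_q'(t)\rangle$ for $t\in[0,1]$, which does not depend on $q$. Hence neither does $D=j\sqrt{\det Q_v}$. Theorems~\ref{algebraic} and~\ref{converse} then show that Theorem~\ref{A} holds on every compact homogeneous space for the class of manifold submetries with basic mean curvature. This is the more general form proved in \cite{LMR25}.
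\end{remark}

\end{document}
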